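\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\bR{\mathbf{R}}\def\bS{\mathbf{S}}\def\bE{\mathbf{E}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}\def\cR{\mathcal{R}}\def\cN{\mathcal{N}}\def\cE{\mathcal{E}}
\def\Prob{\mathrm{Prob}}\def\Tr{\mathrm{Tr}}\def\Diag{\mathrm{Diag}}
\def\Opt{\mathrm{Opt}}\def\Risk{\mathrm{Risk}}\def\RiskOpt{\mathrm{RiskOpt}}
\def\Argmin{\mathop{\mathrm{Argmin}}}
\def\qed{\ \hfill$\square$\par\smallskip}

\title{On Near-Optimality of Polyhedral Estimates: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of Juditsky and Nemirovski which states that, in linear
inverse problems with spectratopic geometry, a polyhedral estimate designed by
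convex optimization is minimax optimal up to a logarithmic factor. The known
proof derives this from the near-optimality of linear estimates. We give a short
direct proof, which needs neither linear estimates nor the computation of a Bayes
risk. The dual of the design problem supplies a Gaussian signal whose image is
dominated by the noise. An independent copy of this signal can therefore be
hidden in the noise, and no estimate can be close to both copies. The argument
also improves the theorem: a product of two logarithms in the suboptimality
factor becomes their maximum.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
This note deals with the following linear inverse problem.
\begin{quote}{\em
Matrices $A\in\bR^{m\times n}$, $B\in\bR^{\nu\times n}$, a convex compact set
$\cX\subset\bR^n$, and a norm $\|\cdot\|$ on $\bR^\nu$ are known. An unknown
signal $x\in\cX$ and a random noise $\xi$ produce the observation
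\begin{equation}\label{obs}
\omega=Ax+\xi,
\end{equation}
from which $Bx$ is to be estimated with small $\|\cdot\|$-error.}
\end{quote}
For ellipsoids and, more generally, for orthosymmetric quadratically convex sets,
near-minimax solutions to the ``diagonal'' version of this problem are classical
\cite{Pinsker,DLM}. Juditsky and Nemirovski \cite{JNl2,JNlin} dropped all
restrictions on $A$ and $B$. They proved that an efficiently computable linear
estimate is near-minimax in Gaussian noise whenever $\cX$ and the unit ball
$\cB_*$ of the norm conjugate to $\|\cdot\|$ are {\sl spectratopes} (see Section
\ref{problem}). In \cite{JNpoly} they turned to the nonlinear {\sl polyhedral
estimate}
\begin{equation}\label{poly}
\widehat w^H(\omega)=B\widehat x(\omega),\qquad
\widehat x(\omega)\in\Argmin_{v\in\cX}\|H^T(\omega-Av)\|_\infty,
\end{equation}
with the {\sl contrast matrix} $H$ obtained from an explicit convex program. Their
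main theorem \cite[Proposition 4.5]{JNpoly} says that for spectratopes $\cX$,
$\cB_*$ of sizes $D$, $F$, sub-Gaussian noise, and $\epsilon\le1/8$, the
$\epsilon$-risk of this estimate is within a logarithmic factor of the Gaussian
minimax risk. The factor established in their proof is\footnote{The statement in
\cite{JNpoly} abbreviates (\ref{old}) to
$O(1)\sqrt{\ln D\,\ln F\,\ln(2m/\epsilon)}$, which presumes $D,F\ge2$.}
\begin{equation}\label{old}
32\sqrt{2\,\ln(32F)\,\ln(32D)\,\ln(2m/\epsilon)}.
\end{equation}

That proof has two layers. First, the convex program is compared, by rescaling
and Schur complements, with the program which designs the linear estimate. Then
the main result of \cite{JNlin} is invoked. Most of the work lies in this second
layer, where conic duality and matrix concentration are used to match
semidefinite bounds on the risk of linear estimates with the Bayes risk of a
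Gaussian prior. The theorem reappears in \cite[Proposition 5.10]{book} and is
quoted from there in \cite{JNdesign,BJN}. We know of no other proof of it.

\medskip\noindent\textbf{Motivating example.}
Let $A=B=I_n$ and $\xi\sim\cN(0,\sigma^2I_n)$, and suppose that $\cX$ carries
almost all the mass of $\cN(0,\sigma^2I_n)$. Draw the signal $\eta$ from this same
distribution. In $\omega=\eta+\xi$, nothing tells which term is the signal and
which is the noise. An estimate which is usually $\rho$-close to $\eta$ is then
usually $\rho$-close to $\xi$ as well, so $2\rho$ is at least the typical value of
$\|\eta-\xi\|$. This lower bound on the risk takes no computation and is valid
for every norm.

\subsection{A direct proof}
Our goal is to show that this example already contains the mechanism of the
general theorem. Its reasoning applies to any zero mean Gaussian signal $\eta$
which is likely to belong to $\cX$ and for which the covariance matrix of $A\eta$
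is $\preceq\sigma^2I_m$. Up to scaling, {\sl these two properties are guaranteed by
the constraints of the problem dual to the design of $H$.} Both layers of the
earlier proof can thus be bypassed. Beyond linear algebra and elementary
probability, we need only one application of the Lagrange multiplier theorem and
the standard tail bound for a Gaussian matrix. Duality and matrix concentration
underlie the earlier proof too. In place of (\ref{old}) we get the smaller factor
\begin{equation}\label{new}
\varkappa=32\sqrt{2\,\ln(24F)\,\max\big[\ln(24D),\,\ln(2m/\epsilon)\big]}.
\end{equation}

Several ingredients are borrowed. The estimate, its design, and the easy upper
bound on its risk are from \cite{JNpoly}. Gaussian priors nearly supported on
$\cX$ go back to \cite{Pinsker}, and producing them by semidefinite duality is the
idea of \cite{JNl2,JNlin}. Diagonalizing the objective before randomized rounding
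is a device from \cite{NRT}. The swap of two signals is a relative of Le Cam's
two-point method and of the familiar comparison of two draws from a posterior
distribution. What we add is the observation that the dual of the polyhedral
design problem permits this swap, and the proof which results from it.

The text is arranged as follows. Section \ref{sec2} describes the problem and the
estimate and bounds the risk from above. Section \ref{sec3} bounds the minimax
risk from below and concludes with the theorem (Proposition \ref{main}). To keep
the note self-contained, we prove the matrix tail bound in the appendix.

\section{Estimation problem and polyhedral estimate}\label{sec2}
\subsection{The problem}\label{problem}
We work under the assumptions of \cite[Section 4.6]{JNpoly}.
\begin{enumerate}
\item The sets $\cX$ and $\cB_*$ are spectratopes:
\begin{align*}
\cX&=\{x\in\bR^n:\ \exists t\in\cT:\ R_k^2[x]\preceq t_kI_{d_k},\ k\le K\},\\
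\cB_*=M\cY,\qquad
\cY&=\{y\in\bR^q:\ \exists r\in\cR:\ S_\ell^2[y]\preceq r_\ell I_{f_\ell},\ \ell\le L\}.
\end{align*}
Here $R_k[x]$ and $S_\ell[y]$ are symmetric matrices which depend linearly on $x$
and $y$, and $\cX$, $\cY$ are bounded. Each of $\cT\subset\bR^K_+$,
$\cR\subset\bR^L_+$ is convex and compact, contains a positive vector, and is
downward closed in its orthant. The sizes are $D=\sum_kd_k$ and
$F=\sum_\ell f_\ell$.
\item The noise $\xi=\xi_x$ in (\ref{obs}), whose distribution may depend on $x$,
is sub-Gaussian with parameter $\sigma>0$:
$\bE\{\exp(h^T\xi_x)\}\le\exp(\sigma^2\|h\|_2^2/2)$ for all $h\in\bR^m$, $x\in\cX$.
\end{enumerate}
The set $\cX$ is convex, compact, and symmetric about the origin. Since $\cB_*$
has a nonempty interior, $M$ maps $\bR^q$ onto $\bR^\nu$.

Fix $\epsilon\in(0,1)$. The {\sl $\epsilon$-risk} of a Borel estimate
$\widehat w(\cdot)$ is
\[
\Risk_\epsilon[\widehat w]=\inf\big\{\rho:\
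\Prob\{\|Bx-\widehat w(Ax+\xi_x)\|>\rho\}\le\epsilon\ \ \forall x\in\cX\big\}.
\]
The {\sl minimax risk} $\RiskOpt_\epsilon$ is the infimum of this quantity over all
estimates when $\xi_x\sim\cN(0,\sigma^2I_m)$. It is finite and nonincreasing in
$\epsilon$.

\paragraph{Notation.}
We write $\bS^p_+$ for the cone of positive semidefinite $p\times p$ matrices,
$[y;x]$ for vertical concatenation, and
$\phi_\cT(\lambda)=\max_{t\in\cT}\lambda^Tt$ for the support function. With
collections $\Lambda=\{\Lambda_k\in\bS^{d_k}_+\}$ and
$\Upsilon=\{\Upsilon_\ell\in\bS^{f_\ell}_+\}$ we associate the vectors of traces
$\lambda[\Lambda]$, $\lambda[\Upsilon]$ and the matrices $R^*[\Lambda]\in\bS^n_+$,
$S^*[\Upsilon]\in\bS^q_+$ defined by
\[
x^TR^*[\Lambda]x=\sum_k\Tr(\Lambda_kR_k^2[x]),\qquad
y^TS^*[\Upsilon]y=\sum_\ell\Tr(\Upsilon_\ell S_\ell^2[y]).
\]
By the definitions of $\cX$ and $\cY$,
\begin{equation}\label{relax}
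x^TR^*[\Lambda]x\le\phi_\cT(\lambda[\Lambda])\ \ \forall x\in\cX,\qquad
y^TS^*[\Upsilon]y\le\phi_\cR(\lambda[\Upsilon])\ \ \forall y\in\cY.
\end{equation}

\subsection{The estimate and its risk}
Let $\kappa=\sqrt{2\ln(2m/\epsilon)}$. The design problem of
\cite[Section 4.6]{JNpoly} is
\begin{equation}\label{design}
\begin{array}{rl}
\Opt=\min\limits_{\Theta,U,\Lambda,\Upsilon}&
f:=2\big[\phi_\cR(\lambda[\Upsilon])+\phi_\cT(\lambda[\Lambda])
+\sigma^2\kappa^2\Tr(\Theta)\big]\\[6pt]
\text{subject to}&\Theta\succeq0,\quad U\succeq0,\quad\Lambda_k\succeq0,\quad
\Upsilon_\ell\succeq0,\quad M^TUM\preceq S^*[\Upsilon],\\[4pt]
&\left[\begin{array}{c|c}U&\frac12B\\ \hline
\frac12B^T&A^T\Theta A+R^*[\Lambda]\end{array}\right]\succeq0.
\end{array}
\end{equation}
Testing the last constraint on the vectors $[u;-x]$ shows that it is equivalent to
\begin{equation}\label{lmi}
u^TBx\le u^TUu+x^T\big(A^T\Theta A+R^*[\Lambda]\big)x
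\qquad\forall u\in\bR^\nu,\ x\in\bR^n.
\end{equation}
The estimate {\sl yielded} by a feasible solution is (\ref{poly}), with any Borel
choice of the minimizer and with $H=(\sigma\kappa)^{-1}[e_1,\dots,e_m]$, where
$e_1,\dots,e_m$ is an orthonormal eigenbasis of $\Theta$.

\begin{proposition}[\cite{JNpoly}]\label{upper}
The estimate yielded by a feasible solution to {\rm(\ref{design})} with objective
value $f$ satisfies $\Risk_\epsilon[\widehat w^H]\le f$.
\end{proposition}
\noindent\textbf{Proof.}
Fix $x\in\cX$. By the Chernoff bound, $\|H^T\xi_x\|_\infty\le1$ with probability at
least $1-2m\exp(-\kappa^2/2)=1-\epsilon$. On this event
$\|H^T(\omega-A\widehat x)\|_\infty\le1$ as well. So the point
$z=\frac12(x-\widehat x)\in\cX$ satisfies $|e_j^TAz|\le\sigma\kappa$ for all $j$,
whence $z^TA^T\Theta Az\le\sigma^2\kappa^2\Tr(\Theta)$. Choose $y\in\cY$ with
$\|Bz\|=(My)^TBz$. Then (\ref{lmi}), $M^TUM\preceq S^*[\Upsilon]$, and (\ref{relax})
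give
\[
\|Bx-B\widehat x\|=2(My)^TBz
\le2\big[y^TS^*[\Upsilon]y+z^TR^*[\Lambda]z+z^TA^T\Theta Az\big]\le f.
\]
\qed

\paragraph{What is ahead.}
The substance of the theorem is that $\Opt$ is not much larger than the minimax
risk. We now prove this.

\section{Lower-bounding the minimax risk}\label{sec3}
\subsection{Two simple observations}
The first observation is the general form of the motivating example.

\begin{lemma}\label{swap}
Let $\rho>\RiskOpt_{1/8}$, and let $\eta\in\bR^n$ be a zero mean Gaussian vector
with $\Sigma:=\bE\{A\eta\eta^TA^T\}\preceq\sigma^2I_m$. Then
\[
\Prob\{\|B\eta\|>\sqrt2\rho\}\le\tfrac14+2\,\Prob\{\eta\notin\cX\}.
\]
\end{lemma}
\noindent\textbf{Proof.}
Let $\widehat w$ be an estimate whose $\frac18$-risk in Gaussian noise is less than
$\rho$. Take a copy $\eta'$ of $\eta$ and $\zeta\sim\cN(0,\sigma^2I_m-\Sigma)$, with
$\eta,\eta',\zeta$ independent, and put
\[
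\omega=A\eta+A\eta'+\zeta .
\]
The vector $A\eta'+\zeta\sim\cN(0,\sigma^2I_m)$ is independent of $\eta$, so $\omega$
is an observation of the signal $\eta$. Conditioning on $\eta$, we get
\[
\Prob\{\|B\eta-\widehat w(\omega)\|>\rho\}\le\tfrac18+\Prob\{\eta\notin\cX\}.
\]
By symmetry the same bound holds for $\|B\eta'-\widehat w(\omega)\|$. The triangle
inequality now gives
$\Prob\{\|B(\eta-\eta')\|>2\rho\}\le\frac14+2\,\Prob\{\eta\notin\cX\}$, and
$\eta-\eta'$ is distributed as $\sqrt2\eta$.\qed

\medskip
The second observation is the standard tail bound for Gaussian matrices
\cite[Theorem 4.1.1]{Tropp15}, applied to each $R_k[\eta]$. For a proof, see
Appendix \ref{app}.

\begin{lemma}\label{tail}
Let $\eta\in\bR^n$ be a zero mean Gaussian vector such that
$\bE\{R_k^2[\eta]\}\preceq t_kI_{d_k}$, $k\le K$, for some $t\in\cT$. Then
$\Prob\{\eta\notin s\cX\}\le2D\exp(-s^2/2)$ for all $s>0$. The same holds for $\cY$,
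with $S_\ell,\cR,F$ in place of $R_k,\cT,D$.
\end{lemma}

\subsection{Bounding the dual problem}
Consider the following maximization over $t\in\cT$, $r\in\cR$, and the covariance
matrix $Z\in\bS^{q+n}_+$ of a Gaussian vector $[\psi;\eta]\sim\cN(0,Z)$ in
$\bR^q\times\bR^n$:
\begin{equation}\label{dual}
\Gamma=\sup_{Z,t,r}\left\{\bE\{\psi^TM^TB\eta\}:\
\begin{array}{l}
\bE\{R_k^2[\eta]\}\preceq t_kI_{d_k},\ k\le K,\\[2pt]
\bE\{S_\ell^2[\psi]\}\preceq r_\ell I_{f_\ell},\ \ell\le L,\\[2pt]
\bE\{A\eta\eta^TA^T\}\preceq\sigma^2\kappa^2I_m
\end{array}\right\}.
\end{equation}

\begin{proposition}\label{lower}
With $\varkappa$ given by {\rm(\ref{new})}, one has
$2\Gamma\le\varkappa\,\RiskOpt_{1/8}$.
\end{proposition}
\noindent\textbf{Proof.}
Fix $\rho>\RiskOpt_{1/8}$ and a feasible $[\psi;\eta]$. Put
\[
a=\max\big[\kappa,\sqrt{2\ln(24D)}\big],\qquad b=\sqrt{2\ln(24F)},
\qquad\text{so that }\ \varkappa=16\sqrt2\,ab.
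\]

\noindent\textbf{1$^o$.}
Write $\psi=Pg$, $\eta=Qg$ with $g\sim\cN(0,I_{q+n})$, and take a singular value
decomposition $P^TM^TBQ=V\Diag\{c\}W^T$, with $V,W$ orthogonal and $c\ge0$. Then
\begin{equation}\label{trace}
\bE\{\psi^TM^TB\eta\}=\Tr(V\Diag\{c\}W^T)\le\sum_ic_i.
\end{equation}
The vectors $\bar\psi=PVg$ and $\bar\eta=QWg$, taken separately, are distributed as
$\psi$ and $\eta$, and $\bar\psi^TM^TB\bar\eta=\sum_ic_ig_i^2$.

\medskip\noindent\textbf{2$^o$.}
By Lemma \ref{tail}, each of the events $\bar\eta\notin a\cX$ and
$\bar\psi\notin b\cY$ has probability at most $\frac1{12}$. Since $a\ge\kappa$,
Lemma \ref{swap} applies to $\bar\eta/a$ and gives
$\Prob\{\|B\bar\eta\|>\sqrt2a\rho\}\le\frac14+\frac2{12}=\frac5{12}$. Hence the event
\[
\cE=\big\{\bar\psi\in b\cY,\ \|B\bar\eta\|\le\sqrt2a\rho\big\}
\]
has probability at least $\frac12$. On this event $M\bar\psi\in b\cB_*$, and
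therefore
\begin{equation}\label{onE}
\sum_ic_ig_i^2=(M\bar\psi)^TB\bar\eta\le\sqrt2\,ab\rho .
\end{equation}

\noindent\textbf{3$^o$.}
For $s\ge0$ we have
$\Prob\{|g_i|\le s\,|\,\cE\}\le2\,\Prob\{|g_i|\le s\}\le4s/\sqrt{2\pi}\le\frac85s$.
Thus
\[
\bE\{g_i^2\,|\,\cE\}\ge\int_0^{5/8}2s\big(1-\tfrac85s\big)\,ds
=\tfrac{25}{192}>\tfrac18 .
\]
Averaging (\ref{onE}) over $\cE$, we obtain
$\sum_ic_i\le8\sqrt2\,ab\rho=\frac12\varkappa\rho$. It remains to use (\ref{trace})
and let $\rho\downarrow\RiskOpt_{1/8}$.\qed

\subsection{Putting things together: near-optimality}
\begin{proposition}\label{main}
In the situation of Section {\rm\ref{problem}}, with $\varkappa$ given by
{\rm(\ref{new})},
\[
\Opt\le\varkappa\,\RiskOpt_{1/8}.
\]
Consequently, for $\epsilon\le1/8$, the polyhedral estimate yielded by any feasible
solution to {\rm(\ref{design})} with objective value at most $C\cdot\Opt$, $C\ge1$,
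satisfies
\[
\Risk_\epsilon[\widehat w^H]\le C\varkappa\,\RiskOpt_{1/8}
\le C\varkappa\,\RiskOpt_\epsilon .
\]
\end{proposition}
\noindent\textbf{Proof.}
In view of Propositions \ref{upper} and \ref{lower}, it suffices to find a feasible
solution to (\ref{design}) with $f\le2\Gamma$.

All the expectations in (\ref{dual}) are linear in $Z$. So (\ref{dual}) maximizes a
linear function over the convex set $\bS^{q+n}_+\times\cT\times\cR$ under linear
matrix inequalities. These inequalities are strict when $Z=0$, $t>0$, $r>0$, and
$\Gamma$ is finite by Proposition \ref{lower}. Under these conditions the Lagrange
multiplier theorem \cite[Section 8.3, Theorem 1]{Luen} provides positive
semidefinite multipliers $\Lambda_k$, $\Upsilon_\ell$, $\Theta$ for which the
Lagrangian is at most $\Gamma$ on the whole of this convex set. That is, setting
\[
\Delta(y,x)=y^TM^TBx-y^TS^*[\Upsilon]y-x^T\big(A^T\Theta A+R^*[\Lambda]\big)x,
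\]
we have, for all $Z\succeq0$, $t\in\cT$, $r\in\cR$,
\[
\bE\{\Delta(\psi,\eta)\}+r^T\lambda[\Upsilon]+t^T\lambda[\Lambda]
+\sigma^2\kappa^2\Tr(\Theta)\le\Gamma .
\]
Taking $Z=0$ and maximizing in $t,r$, we get $f\le2\Gamma$. Taking
$Z=[y;x][y;x]^T$, we see that the quadratic form $\Delta(y,x)$ is bounded from
above. By homogeneity, $\Delta\le0$ everywhere.

Finally, since $M$ is onto and $S^*[\Upsilon]\succeq0$, partial minimization defines
a positive semidefinite quadratic form on $\bR^\nu$:
\[
u^TUu=\min_y\{y^TS^*[\Upsilon]y:\ My=u\}.
\]
By construction $M^TUM\preceq S^*[\Upsilon]$, and the inequality $\Delta(y,x)\le0$ at
a minimizing $y$ is (\ref{lmi}). Hence $(\Theta,U,\Lambda,\Upsilon)$ is
feasible.\qed

\paragraph{Discussion.}
When $\epsilon\le1/8$, both $\ln(24D)$ and $\ln(2m/\epsilon)$ exceed 1, so their
maximum is less than their product. Thus (\ref{new}) is smaller than (\ref{old}) for
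all values of the parameters, and Proposition \ref{main} implies
\cite[Proposition 4.5]{JNpoly}, including the explicit constant in its proof. The
gain comes from step 2$^o$: a single rescaling of $\bar\eta$ both brings the signal
into $\cX$ and brings its image below the noise level.

The near-optimality of linear estimates, on which the earlier proof relied, now
becomes a corollary (for a related conversion in the case of ellitopes, see
\cite[Section 2.3]{BJN}). Indeed, our construction of a feasible solution with
$f\le16\sqrt2\,ab\,\RiskOpt_{1/8}$ works for every $\kappa>0$. Take such a solution
for $\kappa=1$, and let $\widetilde x$ be the minimizer of least Euclidean norm of
\[
J(v)=v^TR^*[\Lambda]v+(\omega-Av)^T\Theta(\omega-Av).
\]
This minimizer is linear in $\omega$. For $x\in\cX$ and $z=x-\widetilde x$,
\[
z^T\big(A^T\Theta A+R^*[\Lambda]\big)z=J(x)-J(\widetilde x)\le J(x)
\le\phi_\cT(\lambda[\Lambda])+\xi^T\Theta\xi .
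\]
Since $\bE\{\xi\xi^T\}\preceq\sigma^2I_m$, relations (\ref{lmi}) and (\ref{relax})
yield
\[
\bE\{\|Bx-B\widetilde x\|\}\le f/2\le16\sqrt{2\ln(24D)\ln(24F)}\;\RiskOpt_{1/8}.
\]

\appendix
\section{Appendix: proof of Lemma \ref{tail}}\label{app}
We follow the known proof of the matrix Khintchine inequality by Gaussian
integration by parts; see \cite{Tropp18}.

\medskip\noindent\textbf{1$^o$.}
Let $G=\sum_ig_iG_i$, where the $g_i\sim\cN(0,1)$ are independent and the $G_i$ are
symmetric $d\times d$ matrices with $\bE\{G^2\}=\sum_iG_i^2\preceq I_d$. For an
integer $p\ge1$, integration by parts gives
\[
\bE\{\Tr(G^{2p})\}=\sum_i\bE\{g_i\Tr(G_iG^{2p-1})\}
=\sum_{j=0}^{2p-2}\sum_i\bE\{\Tr(G_iG^jG_iG^{2p-2-j})\}.
\]
In an orthonormal basis in which $G=\Diag\{\mu\}$, the weighted arithmetic-geometric
mean inequality and the symmetry of $G_i$ show that
\[
\Tr(G_iG^jG_iG^{2p-2-j})
=\sum_{\alpha,\beta}[G_i]_{\alpha\beta}^2\,\mu_\beta^j\mu_\alpha^{2p-2-j}
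\le\sum_{\alpha,\beta}[G_i]_{\alpha\beta}^2\,\mu_\alpha^{2p-2}
=\Tr(G_i^2G^{2p-2}).
\]
Hence $\bE\{\Tr(G^{2p})\}\le(2p-1)\,\bE\{\Tr(G^{2p-2})\}\le\dots\le(2p-1)!!\,d$.
Summing the Taylor series, we get $\bE\{\Tr(\cosh(sG))\}\le d\exp(s^2/2)$. If
$G^2\not\preceq s^2I_d$, then $\Tr(\cosh(sG))\ge\frac12\exp(s^2)$. By Markov's
inequality,
\[
\Prob\{G^2\not\preceq s^2I_d\}\le2d\exp(-s^2/2).
\]

\noindent\textbf{2$^o$.}
Apply this bound to $G=R_k[\eta]/\sqrt{t_k}$ for every $k$ with $t_k>0$. When
$t_k=0$, we have $R_k[\eta]=0$ almost surely. By the union bound, outside an event of
probability at most $2D\exp(-s^2/2)$ we have $R_k^2[\eta/s]\preceq t_kI_{d_k}$ for
all $k$, and so $\eta\in s\cX$. The proof for $\cY$ is identical.\qed

\end{document}
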